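\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Negative Ricci curvature on laminations]{Negative Ricci curvature and prescribed curvature problems on laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact lamination with leaves of dimension $n\geq3$ carries a leafwise metric of negative Ricci curvature. For $n\geq4$ we also prove an extension theorem, which shows that the space of such metrics is contractible. By solving fully nonlinear equations along the leaves, we then obtain a higher dimensional counterpart of Candel's uniformization theorem, with no hypothesis on the lamination.
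\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact lamination with leaves of dimension $n$. Thus $M$ is a compact metrizable space covered by flow boxes $B\times T$, where $B\subset\R^n$ is a ball and $T$ is locally compact. The transition maps are locally of the form
\[
(x,y)\mapsto (x'(x,y),y'(y)),
\]
with all $x$-derivatives of $x'$ continuous in $(x,y)$; see \cite{CC}. Smooth foliations of closed manifolds, of any codimension, and their minimal sets are examples. We call a function, or a tensor along the leaves, \emph{smooth} if all its leafwise derivatives exist and are continuous on $M$. A \emph{leafwise metric} is a smooth Riemannian metric $g$ along the leaves, and $\Ric_g$ is the Ricci tensor of the leaves.

The case $n=2$ is well understood. By Candel's theorem \cite{Candel}, an oriented surface lamination has a leafwise metric of curvature $-1$ exactly when every invariant transverse measure has negative Euler characteristic. The necessity comes from the Gauss--Bonnet formula of Connes \cite{Connes}. Mu\~niz--Verjovsky \cite{MV} studied this theorem through the Ricci flow, and Alvarez--Smith \cite{AS} prescribed negative curvature functions.

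For a single manifold of dimension $n\geq3$, negative Ricci curvature is unobstructed. This is due to Gao--Yau \cite{GY} for $n=3$ (see also \cite{Brooks}) and to Lohkamp \cite{L1} in general. Lohkamp \cite{L2} also treated families of metrics on a fixed manifold. Starting from a metric of negative Ricci curvature, Gursky--Viaclovsky \cite{GV} and Guan \cite{Guan} prescribed symmetric functions of the Ricci tensor by conformal deformation.

This paper concerns the corresponding questions for laminations, which to our knowledge have remained open.

\begin{problem}\label{Q1}
Which compact laminations with $n\geq3$ carry a leafwise metric of negative Ricci curvature?
\end{problem}

\begin{problem}\label{Q2}
Which of them carry a leafwise metric with a prescribed symmetric function of $-\Ric$, for instance with constant determinant?
\end{problem}

One cannot apply Lohkamp's theorem leaf by leaf. Leaves accumulate on themselves and on each other, and the metric has to be continuous across them. Nevertheless, no obstruction survives above dimension two.

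\begin{theorem}\label{thm-exist}
Let $M$ be a compact lamination with $n\geq3$. For every leafwise metric $g_0$ there is a leafwise metric $g$ with $\Ric_g<-g_0$ on $M$.
\end{theorem}

From dimension four on we also have a relative version.

\begin{theorem}\label{thm-ext}
Let $M$ be a compact lamination with $n\geq4$ and let $K\subset M$ be closed. Suppose that the leafwise metric $g_0$ has $\Ric_{g_0}<0$ on $K$. Then there is a leafwise metric $g$ with $\Ric_g<0$ on $M$ and $g=g_0$ near $K$.
\end{theorem}

For Problem \ref{Q2} we use the setting of \cite{CNS}. Let $\Gamma\neq\R^n$ be an open symmetric convex cone with vertex $0$ which contains the positive cone $\Gamma_n$. Let $f\in C^\infty(\Gamma)\cap C^0(\bar\Gamma)$ be symmetric and concave, with
\begin{equation}\label{f-cond}
f>0\ \text{ in }\Gamma,\qquad f=0\ \text{ on }\partial\Gamma,\qquad f(t\lambda)=tf(\lambda)\ \text{ for }t>0.
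\end{equation}

\begin{definition}
A leafwise metric $g$ is \emph{admissible} if the eigenvalues $\lambda(-g^{-1}\Ric_g)$ lie in $\Gamma$ at every point of $M$.
\end{definition}

\begin{theorem}\label{thm-pde}
Let $M$ be a compact lamination with $n\geq3$, let $(f,\Gamma)$ be as above, and let $g$ be admissible. For every smooth $\psi>0$ there is a unique smooth function $u$ such that $\tilde g=e^{2u}g$ is admissible and
\begin{equation}\label{main-eq}
f(\lambda(-\tilde g^{-1}\Ric_{\tilde g}))=\psi .
\end{equation}
\end{theorem}

\begin{remark}[Obstructions]
Theorem \ref{thm-exist} fails for $n=2$, as the torus leaf of the Reeb foliation shows. In every dimension it fails for sectional curvature, since a leaf may be a sphere. Moreover, one cannot stay in a given conformal class. If a closed leaf has positive scalar curvature, then by \eqref{conf} below no conformal metric is admissible where the conformal factor attains its maximum on that leaf.
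\end{remark}

We now describe the proof of Theorem \ref{thm-exist}. From \cite{L1} we use one result: the Euclidean metric has a compactly supported deformation with $\Ric\leq0$ and $\Ric\not\equiv0$. Lohkamp inserts many small copies of it and spreads their negativity by a conformal change. On a lamination such copies cannot in general be carried continuously through all the transversals. They have to be created as the transverse variable moves, and a half-created copy has curvature of the wrong sign.

We therefore create all the copies in a flow box at one place and at one size, one after another. A finished copy can be shrunk and moved to its final position at no cost. Hence the cost of creation does not depend on the number of copies, while the negativity they provide grows without bound. This fixed cost is paid by a fixed conformally flat metric, which we call a \emph{well}.

For Theorem \ref{thm-ext} the wells must themselves be produced without losing $\Ric<0$, however weak the given negativity is. We do this with transverse traceless oscillations on small spheres. Such tensors do not exist on $S^2$, and we do not know whether Theorem \ref{thm-ext} holds for $n=3$.

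Section \ref{sec-geom} answers Problems \ref{Q1} and \ref{Q2} from the three theorems. Section \ref{sec-prelim} contains preliminaries. The well is introduced in Section \ref{sec-well} and is produced inside negatively curved metrics in Section \ref{sec-dig}. Theorems \ref{thm-exist} and \ref{thm-ext} are proved in Section \ref{sec-global}, and Theorem \ref{thm-pde} in Section \ref{sec-pde}. The a priori estimates are postponed to Section \ref{sec-est}.

\section{Geometric conclusions on Problems \ref{Q1} and \ref{Q2}}\label{sec-geom}

\subsection{Conclusions on Problem \ref{Q1}}

For smooth foliations the metric can be taken smooth in all directions.

\begin{theorem}
Let $\mathcal F$ be a $C^\infty$ foliation of a closed manifold $M$, with leaves of dimension $n\geq3$. Then $M$ has a $C^\infty$ Riemannian metric for which every leaf has negative Ricci curvature.
\end{theorem}

\begin{proof}
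Mollify the metric of Theorem \ref{thm-exist} in finitely many flow boxes and patch by a partition of unity. The leafwise derivatives of order at most two converge uniformly, so $\Ric<0$ persists. Then extend the result to $TM$ using any complement of $T\mathcal F$.
\end{proof}

Let $\mathcal R^-(M)$ be the space of leafwise metrics with $\Ric<0$, with the topology of uniform convergence of all leafwise derivatives.

\begin{theorem}
If $M$ is a compact lamination with $n\geq4$, then $\mathcal R^-(M)$ is contractible.
\end{theorem}

\begin{proof}
The space is nonempty by Theorem \ref{thm-exist}. A continuous map $S^k\to\mathcal R^-(M)$ extends to a map of $D^{k+1}$ into the convex set of all leafwise metrics. This is a leafwise metric on the lamination $M\times D^{k+1}$, whose leaves are the sets $\text{leaf}\times\text{point}$. Theorem \ref{thm-ext} with $K=M\times S^k$ shows that the original map is null-homotopic. So $\mathcal R^-(M)$ is weakly contractible. It is open in a Fr\'echet space, hence contractible by \cite{Palais}.
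\end{proof}

For a single closed leaf this statement appears in \cite{L2}. We do not use that paper.

\subsection{Conclusions on Problem \ref{Q2}}

\begin{theorem}
Let $M$ be a compact lamination with $n\geq3$. For every $(f,\Gamma)$ as above and every smooth $\psi>0$, there is an admissible leafwise metric satisfying \eqref{main-eq}. In particular, $M$ carries a leafwise metric with
\[
\Ric_g<0,\qquad \det(-g^{-1}\Ric_g)=1,
\]
and it is the only such metric in its conformal class.
\end{theorem}

\begin{proof}
Since $\Gamma_n\subset\Gamma$, the metric of Theorem \ref{thm-exist} is admissible, and Theorem \ref{thm-pde} applies. For the last statement take $\Gamma=\Gamma_n$ and $f=(\lambda_1\cdots\lambda_n)^{1/n}$.
\end{proof}

As in Candel's theorem, we claim only continuity of this metric and of its leafwise derivatives in the transverse direction.

\section{Preliminaries}\label{sec-prelim}

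From now on $n\geq3$. We write $\delta$ for the Euclidean metric and $B_r$ for the open ball of radius $r$ about $0\in\R^n$. Inequalities between symmetric tensors are inequalities of quadratic forms. Paths of metrics and of functions are continuous in the $C^\infty$ topology.

Set
\[
L_gw=(n-2)\nabla^2_gw+(\Delta_gw)g,\qquad \E(g,w)=L_gw-\Ric_g .
\]
The conformal transformation law reads
\begin{equation}\label{conf}
-\Ric_{e^{2w}g}=\E(g,w)+(n-2)\big(|dw|_g^2\,g-dw\otimes dw\big)\geq\E(g,w).
\end{equation}

\subsection{Functions without critical points}

Conformal factors of the following kind were used by Ehrlich \cite{Ehrlich} and Lohkamp \cite{L1}. By convention $e^{-t/\varphi}=0$ where $\varphi\leq0$, so that this function is smooth.

\begin{lemma}\label{lem-barrier}
Let $X\subset\R^n$ be compact. Consider a $C^2$-compact family of pairs $(h,\varphi)$, where $h$ is a metric near $X$ and $\varphi$ is a function near $X$ with $d\varphi\neq0$ on $X$. For all large $t$ and all pairs in the family, $v=e^{-t/\varphi}$ satisfies $L_hv\geq0$ on $X$, with strict inequality where $\varphi>0$.
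\end{lemma}

\begin{proof}
Where $\varphi\leq0$, all derivatives of $v$ vanish. Where $\varphi>0$,
\[
L_hv=t\varphi^{-4}v\Big[(t-2\varphi)\big((n-2)\,d\varphi\otimes d\varphi+|d\varphi|_h^2\,h\big)+\varphi^2L_h\varphi\Big].
\]
The bracket is positive definite for large $t$, uniformly in the family.
\end{proof}

We obtain suitable functions $\varphi$ from the homogeneity lemma \cite{Milnor}, as in Yuan's construction of admissible functions \cite{Yuan}.

\begin{lemma}\label{lem-morse}
Let $V\subset\R^n$ be open and connected, and let $a,x\in V$ be distinct. There is $\varphi\in C^\infty(\R^n)$ whose only critical point is $a$, such that $\varphi(x)>0$ and $\{\varphi\geq0\}$ is a compact subset of $V$.
\end{lemma}

\begin{proof}
Let $\varphi_0=\epsilon^2-|\cdot-a|^2$ with $\epsilon$ small, and pick $x'\neq a$ with $\varphi_0(x')>0$. Since $V\setminus\{a\}$ is connected, there is a diffeomorphism $\Psi$, compactly supported in $V\setminus\{a\}$, with $\Psi(x')=x$. Take $\varphi=\varphi_0\circ\Psi^{-1}$.
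\end{proof}

\subsection{Lohkamp's local metric}

\begin{theorem}[\cite{L1}]\label{thm-lohkamp}
For $n\geq3$ there is a smooth metric $g_*$ on $\R^n$ with $\Ric_{g_*}<0$ in $B_1$ and $g_*=\delta$ outside $B_1$.
\end{theorem}

\begin{lemma}\label{lem-cell}
There are $z_*\in C_c^\infty((-3,3)^n)$ and $c_1>0$ such that $\E(g_*,z_*)\geq0$ on $\R^n$ and $\E(g_*,z_*)\geq c_1\delta$ on $[-2,2]^n$.
\end{lemma}

\begin{proof}
Let $\varphi=1-\sum_i(2x_i/5)^{2N}$, with $N$ so large that $\varphi>0$ on $[-2,2]^n$. Apply Lemma \ref{lem-barrier} to $(g_*,\varphi)$ on $[-3,3]^n\setminus B_{1/2}$. Set $z_*=\epsilon e^{-t/\varphi}$, with $\epsilon>0$ so small that $\E(g_*,z_*)>0$ on $\bar B_{1/2}$.
\end{proof}

\subsection{Disjoint transversals}

Consider a set $\{x\}\times T$ in a flow box, with $T$ compact. Its points are uniformly separated in the leafwise distance. Hence it meets each compact subset of a leaf in finitely many points.

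\begin{lemma}\label{lem-axes}
Let $Z_0\subset U\subset M$, with $Z_0$ compact and $U$ open. There are finitely many flow boxes $B_3\times T_i^+\subset U$, points $x_i\in B_1$, compact sets $T_i\subset T_i^+$, and open sets $T_i'$ with $\overline{T_i'}\subset\operatorname{int}T_i$, such that
\begin{enumerate}
\item the sets $\{x_i\}\times T_i$ are pairwise disjoint in $M$;
\item the open set $O=\bigcup_i B_1\times T_i'$ contains $Z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Z_0$ by finitely many sets $B_1\times C$, where $B_3\times T^+\subset U$ is a flow box and $C\subset T^+$ is compact. We treat these boxes one at a time. Let $Y$ be the union of the sets $\{x_i\}\times T_i$ already chosen.

For $y\in C$, the set $Y$ meets $\bar B_1\times\{y\}$ in finitely many points, so $(x,y)\notin Y$ for some $x\in B_1$. As $Y$ is closed, $y$ has a compact neighbourhood $T$ with $(\{x\}\times T)\cap Y=\emptyset$. Choose an open neighbourhood $T'$ of $y$ with $\overline{T'}\subset\operatorname{int}T$. Finitely many sets $T'$ cover $C$. After a small perturbation the corresponding points $x$ are distinct, and we add these data to the list.
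\end{proof}

\section{The local model}\label{sec-well}

Fix $R_0=9\sqrt n$ and $R=R_0+3$, and write $\|w\|=\sup_{\bar B_R}(|Dw|+|D^2w|)$.

\begin{proposition}\label{prop-well}
There are $\eta>0$ and a smooth radial function $w_\flat$ on $\R^n$ with $D^2w_\flat>0$, depending only on $n$, with the following property. For every $\Lambda>0$ there is a path of metrics $G_s$, $0\leq s\leq1$, on $\bar B_R$ such that
\begin{enumerate}
\item $G_0=e^{2w_\flat}\delta$, and $G_s=G_0$ outside $B_{R-1}$;
\item $\Ric_{G_s}\leq-\eta\delta$ for all $s$;
\item if $\|v\|\leq\Lambda$ and $L_\delta v\geq0$ on $\bar B_R\setminus(-1,1)^n$, then $\Ric_{e^{2v}G_1}\leq-\eta\delta$.
\end{enumerate}
\end{proposition}

We call $(\bar B_R,e^{2w_\flat}\delta)$, or any constant multiple of it, a \emph{well}. What matters is that the well does not depend on $\Lambda$.

\subsection{Configurations}

A \emph{particle} is a pair $P=(a,\rho)$ with $a\in\R^n$ and $0<\rho\leq1$. To it we attach the sets
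\[
B(P)=a+\rho B_1,\qquad Q(P)=a+\rho[-2,2]^n,\qquad S(P)=a+\rho(-3,3)^n .
\]
Let $g_P$ be the metric whose coefficient matrix at $x$ is that of $g_*$ at $(x-a)/\rho$, and let $z_P(x)=z_*((x-a)/\rho)$. By scaling, Lemma \ref{lem-cell} gives $\E(g_P,z_P)\geq0$ on $\R^n$ and $\E(g_P,z_P)\geq c_1\rho^{-2}\delta$ on $Q(P)$.

A \emph{configuration} is a finite set $\mathbf c$ of particles such that
\[
S(P)\subset[-8,8]^n,\qquad S(P)\cap B(P')=\emptyset\quad\text{for }P\neq P'.
\]
For particles of the same size $\rho$, the second condition holds when their centres are at distance at least $4\rho$ in the maximum norm. Let $g_{\mathbf c}$ equal $g_P$ on each $B(P)$ and $\delta$ elsewhere, and let $z_{\mathbf c}=\sum_Pz_P$. On $S(P)$ we have $g_{\mathbf c}=g_P$. Therefore
\[
\E(g_{\mathbf c},z_{\mathbf c})=\sum_{P\in\mathbf c}\E(g_P,z_P).
\]
The Christoffel symbols of $g_P$ are $O(\rho^{-1})$. Hence there is $C_1=C_1(n)$ such that, for every function $w$,
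\begin{equation}\label{config}
\E(g_{\mathbf c},z_{\mathbf c}+w)\geq
\begin{cases}
(c_1\rho^{-2}-C_1\rho^{-1}\|w\|)\,\delta&\text{on }Q(P),\ P=(a,\rho)\in\mathbf c,\\
L_\delta w&\text{off }\bigcup_PQ(P).
\end{cases}
\end{equation}
Let $q=\eta|x|^2$, where $0<\eta\leq c_1/2$ is so small that $C_1\|q\|\leq c_1/2$. Then
\begin{equation}\label{config2}
\E(g_{\mathbf c},z_{\mathbf c}+q)\geq\eta\delta\quad\text{on }\bar B_R,\text{ for every configuration }\mathbf c.
\end{equation}

\subsection{Definition of the well}

Every particle will be created as $P_0=(5e_1,1)$. Put
\[
g^\tau=(1-\tau)\delta+\tau g_{P_0},\qquad0\leq\tau\leq1 .
\]
Let $b_0=A_0e^{-t/(x_1-2)}$. By Lemma \ref{lem-barrier} we can fix $t$, and then $A_0$, so that for all $\tau$
\begin{equation}\label{birth}
L_{g^\tau}b_0\geq0\ \text{ on }\bar B_R,\qquad
\E(g^\tau,\tau z_{P_0}+q+b_0)\geq\eta\delta\ \text{ on }\overline{B(P_0)} .
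\end{equation}
Let $b$ be the product of $b_0$ with a cutoff function that equals $1$ on $B_{R_0+1}$ and is supported in $B_{R_0+2}$.

Choose a smooth function $\vartheta$ with $\vartheta=0$ on $[0,R_0]$ and $\vartheta''>0$ on $(R_0,\infty)$. Put $m=A_1\vartheta(|x|)$. Then $L_\delta m\geq0$, with strict inequality for $|x|>R_0$. For $A_1$ large, $L_\delta m$ dominates $L_\delta b$ on the annulus where the cutoff varies. So
\begin{equation}\label{wall}
L_{g^\tau}(m+\theta b)\geq0\quad\text{on }\bar B_R,\text{ for all }\tau,\theta\in[0,1].
\end{equation}
We define
\[
w_\flat=q+m .
\]

\subsection{Proof of Proposition \ref{prop-well}}

Let $\rho=1/(4N)$, where $N$ is a positive integer so large that
\begin{equation}\label{rho}
\tfrac12c_1\rho^{-2}-C_1\Lambda\rho^{-1}\geq\eta .
\end{equation}
Enumerate the points of $4\rho\mathbb Z^n\cap[-1,1]^n$ as $a_1,\dots,a_J$, with nondecreasing first coordinate. Let $\mathbf c_j$ be the configuration $\{(a_i,\rho):i\leq j\}$, so that $\mathbf c_0=\emptyset$. The sets $S(P)$ of its particles lie in $\{x_1<7/4\}$.

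We join $(g_{\mathbf c_j},z_{\mathbf c_j}+w_\flat)$ to $(g_{\mathbf c_{j+1}},z_{\mathbf c_{j+1}}+w_\flat)$ through pairs $(g,w)$ with $\E(g,w)\geq\eta\delta$. Write $\mathbf c=\mathbf c_j$ and $\mathbf c'=\mathbf c\cup\{P_0\}$. The latter is again a configuration.

\emph{Step 1.} Follow $(g_{\mathbf c},\,z_{\mathbf c}+w_\flat+\theta b)$ as $\theta$ goes from $0$ to $1$. Near the supports of $m$ and $b$ the metric is $g^0$. So the inequality follows from \eqref{config2} and \eqref{wall}.

\emph{Step 2.} Follow $(g_{\mathbf c}+g^\tau-\delta,\ z_{\mathbf c}+\tau z_{P_0}+w_\flat+b)$ as $\tau$ goes from $0$ to $1$. On $\overline{B(P_0)}$ the inequality is \eqref{birth}. Off this ball, $\E$ differs from its value at the end of Step 1 by $\tau L_\delta z_{P_0}=\tau\E(g_{P_0},z_{P_0})\geq0$.

\emph{Step 3.} Follow $(g_{\mathbf c'},\,z_{\mathbf c'}+w_\flat+\theta b)$ as $\theta$ goes from $1$ to $0$. We argue as in Step 1, with $g^1$ in place of $g^0$.

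\emph{Step 4.} Shrink the new particle to size $\rho$. Move it inside the hyperplane $\{x_1=5\}$ until it reaches the line $a_{j+1}+\R e_1$, and then along this line to $a_{j+1}$. By the choice of the enumeration, its centre stays at distance at least $4\rho$ from $a_1,\dots,a_j$ in the maximum norm. So we pass only through configurations, and \eqref{config2} and \eqref{wall} apply again.

Concatenating these finitely many paths gives a path $(g_s,w_s)$ that starts at $(\delta,w_\flat)$ and is constant outside $B_{R-1}$. Put $G_s=e^{2w_s}g_s$. Then (1) holds, and (2) follows from \eqref{conf}.

Finally, let $v$ be as in (3). The cubes $Q(P)$, $P\in\mathbf c_J$, cover $[-1,1]^n$, and $m$ vanishes near them. On these cubes, \eqref{config} with $w=q+v$ and \eqref{rho} give $\E(g_1,w_1+v)\geq\eta\delta$. Off them the metric $g_1$ is Euclidean and $L_\delta v\geq0$, so the same bound holds. Now (3) follows from \eqref{conf}. \qed

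\section{Construct wells via transverse traceless tensors}\label{sec-dig}

In this section $n\geq4$. We show that a well can be produced inside an arbitrarily small ball without leaving the class $\Ric<0$.

\begin{proposition}\label{prop-dig}
For every $r>0$ there is a path $H_s$, $0\leq s\leq1$, of metrics of negative Ricci curvature on $B_r$ such that
\begin{enumerate}
\item $H_0=e^{2|x|^2}\delta$, and $H_s=H_0$ outside $B_{r/2}$;
\item for some $r_1>0$ with $r_1R<r/2$, the pullback of $H_1$ to $\bar B_R$ by $x\mapsto r_1x$ is a well.
\end{enumerate}
\end{proposition}

\subsection{Lemmas}

Let $\gamma$ be the round metric on $S^{n-1}$.

\begin{lemma}\label{lem-tt}
There is a symmetric $2$-tensor $k$ on $S^{n-1}$ with $\operatorname{tr}k=0$, $\operatorname{div}k=0$ and $|k|\geq1$ everywhere.
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the space of algebraic Weyl tensors on $\R^n$. It is nonzero because $n\geq4$. For $W\in\mathcal W$, $x\in S^{n-1}$ and $X,Y\perp x$, set $k^W_x(X,Y)=W(x,X,x,Y)$. Then
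\[
(\nabla_Zk^W)(X,Y)=W(Z,X,x,Y)+W(x,X,Z,Y).
\]
All traces of $W$ vanish, so $k^W$ is traceless and divergence free.

Fix $x$. The map $W\mapsto k_x^W$ is $O(n-1)$-equivariant. It is nonzero, since sectional curvatures determine $W$ and $O(n)$ acts transitively on the sphere. Its target, the traceless symmetric tensors on $x^\perp$, is irreducible. So the map is onto.

The target has dimension $n(n-1)/2-1>n-1$. Hence $\{(W,x):k^W_x=0\}$ is a manifold of dimension less than $\dim\mathcal W$, and its projection misses some $W$. A multiple of this $k^W$ has the required properties.
\end{proof}

Regard $k$ as a field of endomorphisms. Use the coordinate $\tau=\log|x|$ on $\R^n\setminus\{0\}=\R\times S^{n-1}$. Given $a>0$, a function $\chi\in C_c^\infty(\R)$, and a smooth radial function $w$ on $\R^n$, define
\[
\gamma_\tau=\gamma(e^{2a\chi(\tau)k}\,\cdot,\cdot),\qquad H=e^{2(w+\tau)}(d\tau^2+\gamma_\tau),\qquad \mu=1+\frac{dw}{d\tau}.
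\]
Off the support of $\chi$ we have $H=e^{2w}\delta$, so $H$ is smooth on $\R^n$.

\begin{lemma}\label{lem-osc}
For every $c>0$ there is $a>0$ with the following property. Suppose that $|\chi|,|\chi'|,|\chi''|\leq1$, that $\mu\geq1+c$ on $\operatorname{supp}\chi$, and that
\begin{equation}\label{slope}
\mu>1,\qquad\mu'>-\frac{a^2\chi'^2}{2n}\qquad\text{on }\R .
\end{equation}
Then $\Ric_H<0$ on $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $\hat g=d\tau^2+\gamma_\tau$. Its slices have shape operator $S=a\chi'k$, which is traceless. Below, $a\leq1$, and implied constants depend only on $n$ and $k$. The Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric_{\hat g}(\partial_\tau,\partial_\tau)&=-a^2\chi'^2|k|^2,\\
\Ric_{\hat g}(\partial_\tau,\cdot)|_{TS^{n-1}}&=a\chi'\operatorname{div}_{\gamma_\tau}k=O(a^2|\chi'|),\\
\Ric_{\hat g}|_{TS^{n-1}}&=(n-2)\gamma_\tau+O(a).
\end{align*}
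In the second line we used $\operatorname{div}_\gamma k=0$ and $\gamma_\tau-\gamma=O(a)$ in $C^1$.

The function $w+\tau$ has $\hat g$-Hessian $\mu'd\tau^2+\mu S$ and Laplacian $\mu'$. By \eqref{conf}, the radial, mixed and tangential blocks of $-\Ric_H$ are therefore
\[
(n-1)\mu'+a^2\chi'^2|k|^2,\qquad O(a^2|\chi'|),\qquad
\big(\mu'+(n-2)(\mu^2-1)\big)\gamma_\tau+O(a)(1+\mu).
\]
Off $\operatorname{supp}\chi$ the error terms vanish, and \eqref{slope} gives the claim.

On $\operatorname{supp}\chi$ the radial block is strictly larger than $a^2\chi'^2/2$. Since $\mu^2-1\geq c(1+\mu)$, the tangential block is at least $c\gamma_\tau$ when $a$ is small in terms of $c$. The squared norm of the mixed block is $O(a^4\chi'^2)$, which is at most $ca^2\chi'^2/2$ for small $a$. Hence $-\Ric_H$ is positive definite.
\end{proof}

Without the oscillation, $\Ric_H<0$ forces $\mu$ to decrease towards the origin. Lemma \ref{lem-osc} allows it to increase slowly, and there is an infinite range of $\tau$ in which to do so.

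\subsection{Proof of Proposition \ref{prop-dig}}

Let $\mu_0=1+2e^{2\tau}$ and $\mu_\flat$ be the functions $\mu$ belonging to $w_0=|x|^2$ and to $w_\flat$. Both exceed $1$ and have positive derivative. Put $\tau_0=\log(r/2)$ and $c=(\mu_0(\tau_0)-1)/2$, and take $a$ from Lemma \ref{lem-osc}.

Choose $\tau_1\ll\tau_0$ and $\chi$ supported in $(\tau_1,\tau_0)$, with $|\chi|,|\chi'|,|\chi''|\leq1$ and
\begin{equation}\label{gain}
\frac{a^2}{2n}\int\chi'^2\,d\tau>\mu_\flat(\log R).
\end{equation}
Let $\mu_1$ be a smooth function with $\mu_1'>0$ and $\mu_1(\tau_1)\geq1+c$, which equals $\mu_0$ on $[\tau_0,\infty)$ and near $-\infty$. For $\tau\geq\tau_1$ define
\[
\mu_2(\tau)=\mu_1(\tau)+\frac{a^2}{2n}\int_\tau^\infty\chi'^2 .
\]
Fix $r_1$ with $r_1R<e^{\tau_1}$. By \eqref{gain}, $\mu_2(\tau_1)>\mu_\flat(\log R)$. So we can extend $\mu_2$ smoothly to $\R$, with $\mu_2'>0$ for $\tau\leq\tau_1$ and
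\[
\mu_2(\tau)=\mu_\flat(\tau-\log r_1)\quad\text{for }\tau\leq\log(r_1R).
\]

For $j=1,2$, let $w_j$ be the radial function with $1+dw_j/d\tau=\mu_j$ and $w_j=|x|^2$ outside $B_{r/2}$. Near the origin, $w_1-|x|^2$ is constant. On $\bar B_{r_1R}$, the function $w_2(x)-w_\flat(x/r_1)$ is constant. In particular $w_1$ and $w_2$ are smooth, with positive definite Hessian at $0$.

The path has two parts, each parametrized by $s\in[0,1]$. In the first we use no oscillation and $w=(1-s)w_0+sw_1$. In the second we use the oscillation $s\chi$ and $w=(1-s^2)w_1+s^2w_2$. The hypotheses of Lemma \ref{lem-osc} hold throughout, so $\Ric<0$ away from the origin. At the origin this follows from \eqref{conf} and $D^2w(0)>0$. Properties (1) and (2) hold by construction. \qed

\section{Existence and extension of metrics with negative Ricci curvature}\label{sec-global}

\subsection{Set-up}

Fix data $B_3\times T_i^+$, $x_i$, $T_i$, $T_i'$ and $O$ as in Lemma \ref{lem-axes}.

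\begin{definition}\label{def-system}
A \emph{system of wells} for a leafwise metric $g$ consists of embeddings $e_{i,y}:\bar B_R\to B_2$, depending continuously on $y\in T_i$ in the $C^\infty$ topology, with $e_{i,y}(0)=x_i$, such that the following hold.
\begin{enumerate}
\item The tubes $N_i=\{(e_{i,y}(x),y):x\in\bar B_R,\ y\in T_i\}$ are pairwise disjoint.
\item $e_{i,y}^*g=\kappa_ie^{2w_\flat}\delta$ for constants $\kappa_i>0$.
\item If a ball $e_{j,y'}(\bar B_R)\times\{y'\}$ meets a set $\bar B_1\times\{y\}$ of the $i$-th box, with $y\in T_i$, then it is contained in $B_2\times\{y\}$.
\end{enumerate}
\end{definition}

By compactness, (1) and (3) hold whenever the balls have small enough diameter for some fixed leafwise metric. Only finitely many of the balls meet a given compact subset of a leaf.

\begin{proposition}\label{prop-global}
Let $g$ have a system of wells. Let $\Theta$ be a continuous symmetric $2$-tensor along the leaves such that $e_{i,y}^*\Theta<\eta\delta$ for all $i$ and $y$, and such that $\Ric_g<-\Theta$ on $M\setminus O$. Then there is a leafwise metric $\tilde g$ with $\Ric_{\tilde g}<-\Theta$ on $M$, which equals $g$ outside $\bigcup_i\bar B_2\times T_i$.
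\end{proposition}

\begin{proof}
Let $Z$ be the compact set where $\Ric_g<-\Theta$ fails. It lies in $O$. By Proposition \ref{prop-well}(2) with $s=0$, it misses all the tubes.

\emph{Step 1: a function for each point of $Z$.} Let $p=(x,y)\in Z\cap(B_1\times T_i')$. Remove from $B_2\times\{y\}$ the tubes $N_j$ with $j\neq i$. The points $x$ and $x_i$ lie in the same component $V$ of the remaining open set. Indeed, the segment joining them meets finitely many of the removed balls. These are pairwise disjoint and lie in $B_2$, so we can go around each of them in a thin collar.

Take $\varphi$ from Lemma \ref{lem-morse} with $a=x_i$. Choose a compact neighbourhood $Y\subset T_i'$ of $y$ such that $\{\varphi\geq0\}\times Y$ misses every $N_j$ with $j\neq i$. Choose an open ball $D$ about $x_i$ with $D\times Y\subset N_i$. We apply Lemma \ref{lem-barrier} to two families, both indexed by $y'\in Y$:
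\[
(g|_{B_3\times\{y'\}},\varphi)\ \text{ on }\bar B_2\setminus D,\qquad
(\delta,\varphi\circ e_{i,y'})\ \text{ on }\bar B_R\setminus(-1,1)^n .
\]
Fix $t$ large enough for both. Let $\beta\geq0$ be continuous and supported in $Y$, with $\beta(y)>0$. Extend
\[
v_p(x',y')=\beta(y')\,e^{-t/\varphi(x')}
\]
by zero to a smooth function on $M$. It has the following properties.
\begin{enumerate}
\item[(a)] $L_gv_p\geq0$ outside the tubes.
\item[(b)] $v_p$ vanishes on each ball $e_{j,y'}(\bar B_R)\times\{y'\}$ with $y'\notin T_j'$.
\item[(c)] In the coordinates of every well, $L_\delta v_p\geq0$ on $\bar B_R\setminus(-1,1)^n$.
\end{enumerate}
Moreover $L_gv_p>0$ in a neighbourhood of $p$ in $M$.

\emph{Step 2: the conformal factor.} Cover $Z$ by finitely many of these neighbourhoods, and set $v=A\sum_pv_p$. Then $v$ satisfies (a)--(c). For $A$ large we have $\E(g,v)>\Theta$ on $Z$. At the other points outside the tubes the same inequality follows from (a). By \eqref{conf},
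\begin{equation}\label{outside}
\Ric_{e^{2v}g}<-\Theta\quad\text{on }M\setminus\bigcup_iN_i .
\end{equation}

\emph{Step 3: the wells.} By compactness there is $\Lambda$ such that $\|v\|\leq\Lambda$ in the coordinates of every well. Let $G_s$ be the path of Proposition \ref{prop-well} for this $\Lambda$. Choose continuous functions $\sigma_i:T_i^+\to[0,1]$, supported in $\operatorname{int}T_i$ and equal to $1$ on $T_i'$.

Let $g'$ equal $g$ outside the tubes, and let $e_{i,y}^*g'=\kappa_iG_{\sigma_i(y)}$. By Proposition \ref{prop-well}(1), $g'$ is a leafwise metric. Put $\tilde g=e^{2v}g'$.

Outside the tubes we have \eqref{outside}. On a well with $y\notin T_i'$ we use (b) and Proposition \ref{prop-well}(2). On a well with $y\in T_i'$ we use (c) and Proposition \ref{prop-well}(3). In both cases $\Ric_{\tilde g}\leq-\eta\delta<-\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-exist}}

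Apply Lemma \ref{lem-axes} with $Z_0=U=M$, so that $O=M$. Put $e_{i,y}(x)=x_i+rx$. For small $r$, conditions (1) and (3) of Definition \ref{def-system} hold, and $e_{i,y}^*g_0<\eta\delta$. Define $g$ near the tubes by $e_{i,y}^*g=e^{2w_\flat}\delta$, and extend it to $M$ by a partition of unity. Now apply Proposition \ref{prop-global} with $\Theta=g_0$. \qed

\subsection{Proof of Theorem \ref{thm-ext}}

Let $Z_0$ be the set where $\Ric_{g_0}<0$ fails, and apply Lemma \ref{lem-axes} with $U=M\setminus K$. Then $\Ric_{g_0}<0$ on the compact set $M\setminus O$. We have to install wells without losing this inequality.

First we make the metric standard near the transversals. We use a logarithmic cutoff, as in the local flexibility lemma of \cite{Gromov,BH}. For $y\in T_i$, take $g_0$-normal coordinates $x$ on the leaf, centred at $(x_i,y)$, using the Gram--Schmidt frame of the flow box. They depend continuously on $y$. For small $\epsilon$, the sets $\{|x|\leq\epsilon,\ y\in T_i\}$ lie in $B_2\times T_i$ and are pairwise disjoint.

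Choose $\zeta:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,\epsilon)$, with
\[
\varrho|\zeta'(\varrho)|+\varrho^2|\zeta''(\varrho)|\leq\epsilon .
\]
A slowly varying function of $\log\varrho$ will do. Let $\beta_i:T_i^+\to[0,1]$ be continuous, supported in $\operatorname{int}T_i$, and equal to $1$ near $\overline{T_i'}$. With $H_0=e^{2|x|^2}\delta$, set
\[
g_1=g_0+\theta\,(H_0-g_0),\qquad \theta=\beta_i(y)\zeta(|x|).
\]
Both $g_0$ and $H_0$ agree with $\delta$ to first order at $x=0$. Hence, for $|x|\leq\epsilon$,
\[
|g_1-\delta|+|Dg_1|=O(\epsilon),\qquad D^2g_1=(1-\theta)D^2g_0+\theta D^2H_0+O(\epsilon),
\]
uniformly in $y$. It follows that
\[
\Ric_{g_1}=(1-\theta)\Ric_{g_0}+\theta\,\Ric_{H_0}+O(\epsilon).
\]
For small $\epsilon$ we therefore still have $\Ric_{g_1}<0$ on $M\setminus O$. Also $g_1=H_0$ on $\{|x|<r,\ \beta_i(y)=1\}$ for some $r>0$.

Next choose continuous functions $\beta_i':T_i^+\to[0,1]$, supported in the interior of $\{\beta_i=1\}$ and equal to $1$ on a compact neighbourhood $\tilde T_i$ of $\overline{T_i'}$. On $\{|x|<r,\ \beta_i(y)=1\}$ replace $g_1$ by the metric $H_{\beta_i'(y)}$ of Proposition \ref{prop-dig}. All these metrics have negative Ricci curvature. So the resulting leafwise metric $g$ has $\Ric_g<0$ on $M\setminus O$.

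If $\epsilon$ was small enough, $g$ has a system of wells, with $\tilde T_i$ in place of $T_i$. Apply Proposition \ref{prop-global} with $\Theta=0$. All changes took place in the compact subset $\bigcup_i\bar B_2\times T_i$ of $M\setminus K$. \qed

\section{The fully nonlinear equation on laminations}\label{sec-pde}

In this section we prove Theorem \ref{thm-pde}. Write $F(W)=f(\lambda(g^{-1}W))$, and let
\[
W[u]=L_gu+(n-2)\big(|du|^2g-du\otimes du\big)-\Ric_g .
\]
By \eqref{conf}, equation \eqref{main-eq} becomes
\begin{equation}\label{eq-u}
F(W[u])=\psi e^{2u},\qquad\lambda(g^{-1}W[u])\in\Gamma .
\end{equation}

We recall some standard facts; see \cite{CNS}. The function $F$ is smooth and concave, and $\Gamma\subset\{\sum\lambda_i>0\}$. In an orthonormal frame, $F^{ij}=\partial F/\partial W_{ij}$ is nonnegative definite. By concavity and \eqref{f-cond},
\begin{equation}\label{trace}
F^{ij}W_{ij}=F,\qquad\T:=\sum_iF^{ii}\geq f(1,\dots,1)>0 .
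\end{equation}
The linearization of $F(W[u])$ is $\mathcal L\phi=a^{ij}\phi_{ij}+b^k\phi_k$, where
\begin{equation}\label{lin}
a^{ij}=(n-2)F^{ij}+\T\delta_{ij},\qquad b^k=2(n-2)(\T u_k-F^{kj}u_j).
\end{equation}
In particular $\T\leq(a^{ij})\leq(n-1)\T$.

\subsection{Comparison and estimates}

\begin{lemma}\label{lem-comp}
If $u$ and $u'$ are smooth solutions of \eqref{eq-u} with data $\psi$ and $\psi'$, then $|u-u'|\leq\frac12\sup_M|\log(\psi/\psi')|$.
\end{lemma}

\begin{proof}
Since $M$ is compact, $u-u'$ attains its maximum. At that point $W[u]\leq W[u']$, so $\psi e^{2u}\leq\psi'e^{2u'}$. Now exchange $u$ and $u'$.
\end{proof}

This gives uniqueness. For existence, put $\psi_0=F(-\Ric_g)$ and $\psi_t=\psi_0^{1-t}\psi^t$. Then $u=0$ solves the equation with data $\psi_0$. The next result is proved in Section \ref{sec-est}.

\begin{proposition}\label{prop-est}
For every $l$, the leafwise derivatives of order at most $l$ of a smooth solution with data $\psi_t$ are bounded independently of $t\in[0,1]$.
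\end{proposition}

\subsection{The linearized equation}

Fix $\alpha\in(0,1)$. Let $X^l$ be the space of functions whose leafwise derivatives of order at most $l$ are continuous on $M$, and whose $C^{l,\alpha}$ norms on leafwise balls of a fixed small radius are uniformly bounded. With the supremum of these norms, $X^l$ is a Banach space.

\begin{lemma}\label{lem-lin}
At a smooth solution of \eqref{eq-u}, the operator $\mathcal P=\mathcal L-2\psi e^{2u}$ is an isomorphism from $X^2$ to $X^0$.
\end{lemma}

\begin{proof}
Injectivity follows from the maximum principle on $M$. Let $h\in X^0$ and $c=\min2\psi e^{2u}>0$. On each leaf there is a solution of $\mathcal P\phi=h$ with $|\phi|\leq c^{-1}\sup|h|$. On a noncompact leaf it is obtained by solving Dirichlet problems with zero boundary values on an exhaustion. By the interior Schauder estimates \cite{GT}, the resulting function $\phi$ on $M$ has uniformly bounded local $C^{2,\alpha}$ norms.

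We must show that $\phi$ is continuous on $M$. Let $\phi^*$ and $\phi_*$ be its upper and lower semicontinuous envelopes. The function $\phi^*-\phi_*$ attains its maximum at a point $(x,y)$ of some flow box. Choose $(x_j,y_j)\to(x,y)$ with $\phi(x_j,y_j)\to\phi^*(x,y)$. A subsequence of $\phi(\cdot,y_j)$ converges in $C^2_{\rm loc}$ to a solution $\phi_+$ of $\mathcal P\phi_+=h$ on the plaque of $y$. It satisfies $\phi_+\leq\phi^*(\cdot,y)$, with equality at $x$.

In the same way we obtain a solution $\phi_-\geq\phi_*(\cdot,y)$, with equality at $x$. Then $\phi_+-\phi_-$ has a maximum at $x$ and is annihilated by $\mathcal P$. So this maximum is at most $0$. Hence $\phi^*=\phi_*$, and $\phi$ is continuous. By interpolation its first and second leafwise derivatives are continuous too.
\end{proof}

\subsection{Proof of Theorem \ref{thm-pde}}

Let $I$ be the set of $t\in[0,1]$ for which \eqref{eq-u} with data $\psi_t$ has a smooth solution $u_t$. It contains $0$.

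By Lemma \ref{lem-lin} and the implicit function theorem, there are solutions in $X^2$ for all parameters near a point of $I$. The Schauder estimates bound all their leafwise derivatives, and by interpolation these derivatives are continuous on $M$. So $I$ is open.

Suppose $t_j\in I$ and $t_j\to t$. By Lemma \ref{lem-comp}, $u_{t_j}$ converges uniformly on $M$. By Proposition \ref{prop-est} and interpolation, so do all its leafwise derivatives. The limit is smooth and solves the equation. It is admissible because $f=0$ on $\partial\Gamma$. So $I$ is closed, and $1\in I$. \qed

\section{A priori estimates}\label{sec-est}

Here we prove Proposition \ref{prop-est}. The computations are of the kind used in \cite{GV,Guan}. They apply on a lamination because the test functions are continuous on a compact space, and hence attain their maxima.

Let $u$ be a smooth solution with data $\psi_t$. By Lemma \ref{lem-comp}, $|u|\leq C$. Here and below, $C$ denotes constants independent of $t$.

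\subsection{Gradient estimate}

Differentiate \eqref{eq-u} once and commute derivatives. Using \eqref{trace} and \eqref{lin}, we get
\begin{equation}\label{grad1}
\mathcal L|du|^2\geq2\T|\nabla^2u|^2-C\T(1+|du|^2).
\end{equation}
Also, by \eqref{trace},
\begin{equation}\label{grad2}
\mathcal Lu=F+F^{ij}(\Ric_g)_{ij}+(n-2)\big(\T|du|^2-F^{ij}u_iu_j\big)\geq-C\T .
\end{equation}
Let $\Phi(u)=-\frac12\log(1+\sup_Mu-u)$. Then $C^{-1}\leq\Phi'\leq\frac12$ and $\Phi''=2\Phi'^2$.

Consider a maximum point of $e^{\Phi(u)}|du|^2$. We may assume $|du|\geq1$ there. At this point $d\log|du|^2=-\Phi'du$, and so
\[
0\geq\frac{\mathcal L|du|^2}{|du|^2}+\Phi'\mathcal Lu+(\Phi''-\Phi'^2)a^{ij}u_iu_j\geq\Phi'^2\T|du|^2-C\T
\]
by \eqref{grad1} and \eqref{grad2}. This gives $|du|\leq C$ on $M$.

\subsection{Estimate for second derivatives}

Let $A>0$ be a constant to be chosen. Maximize $\nabla^2u(\xi,\xi)+A|du|^2$ over all unit vectors $\xi$ tangent to the leaves. Suppose that the maximum is attained at $\xi=e_1$. Extend $e_1$ by parallel transport along radial geodesics, and write $u_{11}=\nabla^2u(e_1,e_1)$.

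Differentiate \eqref{eq-u} twice in the direction $e_1$. By the concavity of $F$,
\[
F^{ij}\nabla_1\nabla_1W[u]_{ij}\geq\nabla_1\nabla_1(\psi_te^{2u})\geq-C(1+|\nabla^2u|).
\]
After commuting derivatives and using the gradient bound, we see that the left side differs from $\mathcal Lu_{11}$ by at most $C\T(1+|\nabla^2u|^2)$. By \eqref{trace},
\[
\mathcal Lu_{11}\geq-C_2\T(1+|\nabla^2u|^2),
\]
with $C_2$ independent of $A$. Take $A=(C_2+1)/2$. Then \eqref{grad1} gives
\[
0\geq\T|\nabla^2u|^2-C\T
\]
at the maximum point. Hence $\nabla^2u\leq Cg$ on $M$. Since $W[u]$ has positive trace, $\Delta u\geq-C$. Therefore $|\nabla^2u|\leq C$.

\subsection{Higher derivatives}

The eigenvalues of $W[u]$ are now bounded, and $F(W[u])\geq C^{-1}$. So they stay in a compact subset of $\Gamma$. On this range the equation is uniformly elliptic and concave in $\nabla^2u$. Its coefficients have uniformly bounded derivatives on the plaques of finitely many flow boxes. The Evans--Krylov theorem and the Schauder estimates \cite{GT}, applied on these plaques, complete the proof of Proposition \ref{prop-est}. \qed

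\end{document}
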